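\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\M{\mathcal{M}}
\newcommand\LL{\mathcal{L}}
\newcommand\U{\mathcal{U}}
\newcommand\F{\mathscr{F}}
\newcommand\m{\mathfrak{m}}
\newcommand\sHom{\mathcal{H}om}
\newcommand\sExt{\mathcal{E}xt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

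\title{Abelian extensions and the logarithmic leaf complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corr\^ea, Perrella and Velazquez showed that the log smooth deformations of a singular foliation are controlled by its logarithmic leaf complex, and that in the proper case their functor has a versal hull. We give a short proof of both theorems. Lifting the foliation across a small extension amounts to splitting an abelian extension of Lie algebroids on the central fiber. This turns the lifting problem into one affine equation, from which we read off obstructions, liftings, automorphisms and Schlessinger's conditions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the two theorems of Corr\^ea, Perrella and Velazquez on deformations of log foliations \cite[Theorems 4.12 and 4.15]{CPV}.

Friedman's problem of smoothing a variety with normal crossings \cite{Fri} became a problem about log smooth deformations in the work of Kawamata--Namikawa and F.~Kato \cite{KN,FKato}. When the variety carries a foliation $\F$, one has to deform an involutive subsheaf of the log tangent sheaf along with it. The first theorem of \cite{CPV} places the automorphisms, the liftings and (for $T_\F$ locally free) the obstructions of this problem in the groups $\HH^0$, $\HH^1$ and $\HH^2$ of a logarithmic version of G\'omez-Mont's leaf complex \cite{GM}. The second provides a versal hull on a proper space, with no assumption of local freeness.

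The proof in \cite{CPV} lifts the sheaf $T_\F$, its transition maps, its inclusion and its bracket separately, and then checks four cocycle identities. It relies on the arguments of \cite{GM} to classify liftings, and it obtains the hull from F.~Kato's hull theorem \cite{FKato} and Pourcin's relative Douady space \cite{Pou}. More recently, Kim has treated locally free foliations on nonsingular varieties by computing with local generators and structure functions \cite{KimI,KimII}. None of these auxiliary data appear in the statements, which suggests the following.

\textbf{Question:} is there an intrinsic object that contains the whole lifting problem?

Given a local lifting of the space across a small extension with kernel $J$, take \emph{all} log vector fields that reduce to the given foliation, and divide by their multiples by the maximal ideal of the base. The result is an abelian extension
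$$0\to N_\F\otimes J\to E\to T_\F\to 0$$
of Lie algebroids on the central fiber. The liftings of the foliation are exactly its bracket-preserving splittings. Hence gluing data form an affine space, and their failure to define a global lifting is an affine map whose linear part is the differential of the leaf complex. The first theorem is the linear algebra of this map, and the only cocycle identity to compute is the Bianchi identity. The second follows because the map is unchanged by a base change that preserves $J$. No Douady space or pushout of log spaces is needed, and neither is the hull theorem for the space alone.

The ingredients have classical sources. Describing flat liftings of a subsheaf as splittings is Grothendieck's method for the Quot functor; see \cite[Lemma 2.2.6]{HL} and \cite[Section 6.4]{FG}. The curvature of a splitting goes back to \cite{CE}. Extensions of holomorphic Lie algebroids are classified by hypercohomology in \cite{Tor,BMRT}, and abelian extensions are used for unfoldings of foliations in \cite{Cor}. Regluing fixed local liftings is standard in log deformation theory \cite{Fel}, and general frameworks relating liftings, base change and hulls can be found in \cite{FG,Oss}. What we add is the observation that Grothendieck's extension inherits the Lie bracket, and that both theorems can be deduced from this.

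Section 2 fixes the setting and recalls K.~Kato's local lifting theorem. Section 3 constructs $E$. In Section 4 we glue, and prove the two results as Theorems \ref{thm:obs} and \ref{thm:hull}.

\section{Preliminaries}

\subsection*{Conventions}

Spaces are complex analytic and Hausdorff, so finite intersections of Stein open subsets are Stein. Log structures are fine and saturated. Unadorned tensor products are over $\C$.

Let $Q$ be a fine saturated monoid without nontrivial units, and let $\mathcal A_Q$ be the category of Artinian local $\C[[Q]]$-algebras with residue field $\C$. We write $(A,Q)$ for $\Spec A$ with the log structure induced by $Q\to A$, and $(\ast,Q)$ when $A=\C$. A \emph{small extension} is a surjection $A'\to A$ in $\mathcal A_Q$ whose kernel $J$ is killed by the maximal ideal $\m$ of $A'$. In particular $J^2=0$.

We fix a log smooth morphism $X\to(\ast,Q)$. A \emph{deformation} of $X$ over $A$ is a log smooth $X_A\to(A,Q)$ with an identification of its central fiber with $X$. As in \cite[Section 4]{CPV}, deformations of $X$ and of its open subsets are taken to be flat over $A$. This holds whenever $X\to(\ast,Q)$ is integral, and so always for $Q=0$ and $Q=\N$ \cite[4.4, 4.5]{KKato}. Example \ref{ex:flat} shows that this standing assumption is needed.

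\subsection{Log derivations and liftings}

A log derivation of $X_A$ over $(A,Q)$ is a pair $(v,\delta)$. Here $v$ is an $A$-linear derivation of $\OO_{X_A}$, and $\delta:\M_{X_A}\to(\OO_{X_A},+)$ is a homomorphism that kills the log structure of the base and satisfies $v(\alpha(m))=\alpha(m)\delta(m)$, where $\alpha:\M_{X_A}\to\OO_{X_A}$ is the structure map. Log derivations form a locally free sheaf $T_A$ with the $A$-bilinear bracket
$$[(u,\gamma),(v,\delta)]=([u,v],\,u\delta-v\gamma).$$
The sheaf and its bracket commute with base change in $A$. For $A=\C$ we write $T$.

Let $A'\to A$ be a small extension. A \emph{lifting} of $X_A$ over an open set $U$ is a deformation $X'$ of $U$ over $A'$ with an identification of its restriction to $A$ with $X_A|_U$. Its sheaf of log derivations $T'$ satisfies $JT'=T\otimes J$, by flatness. Isomorphisms of liftings must induce the identity on $X_A|_U$. We regard them as isomorphisms between the pairs of sheaves $(\OO,\M)$ on $U$, so they act on log derivations by conjugation.

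\begin{proposition}[{\cite[Proposition 3.14]{KKato}}]\label{prop:kato}
Over a Stein open set a lifting of $X_A$ exists, and any two are isomorphic. The sheaf of automorphisms of a lifting is $T\otimes J$, where $\theta=(v,\delta)$ corresponds to
$$e^\theta:\quad f\mapsto f-v(f),\qquad m\mapsto(1-\delta(m))\,m.$$
\end{proposition}

Kato states this for affine schemes. The analytic proof is the same, with Cartan's Theorem B in place of Serre's vanishing theorem.

Isomorphisms of liftings act trivially on $T\otimes J$, so they commute with the $e^\theta$. Writing $\varphi+\theta$ for $e^\theta\varphi$, we therefore have
\begin{equation}\label{eq:comp}
(\psi+\theta')(\varphi+\theta)=\psi\varphi+\theta+\theta'.
\end{equation}
The action of $e^\theta$ on a section $w=(u,\gamma)$ of $T'$ is
\begin{equation}\label{eq:conj}
e^\theta w\,e^{-\theta}=w+[w,\theta].
\end{equation}
Indeed, since $J^2=0$, we have $(1-v)u(1+v)=u+[u,v]$ and
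$$(1-v)\,\gamma\big((1+\delta m)m\big)=(1-v)(\gamma m+u\delta m)=\gamma m+u\delta m-v\gamma m.$$

\subsection{Log foliations}

A \emph{log foliation} $\F$ of codimension $q$ is a coherent subsheaf $F=T_\F\subseteq T$, closed under the bracket, whose quotient $N=N_\F$ is torsionless of rank $q$. Torsionless means that $N\to N^{\vee\vee}$ is injective. Rank has its usual meaning \cite[Section 1.4]{BH}: $N$ is free of rank $q$ at the associated primes of the local rings of $X$. For reduced $X$ this is the generic rank. We fix $\F$ from now on.

The Bott connection $\nabla_v\bar t=\overline{[v,t]}$, for $v\in F$ and $t\in T$, makes $N$ a representation of $F$. The \emph{logarithmic leaf complex} $\LL^\bullet$ has terms
$$\LL^0=T,\qquad \LL^k=\sHom_{\OO_X}(\wedge^kF,N)\quad(k\geqslant1).$$
Its differential is $(d\theta)(v)=\nabla_v\bar\theta$ in degree zero and the Chevalley--Eilenberg differential afterwards. In particular,
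\begin{align*}
(dg)(v,w)&=\nabla_vg(w)-\nabla_wg(v)-g([v,w]),\\
(dr)(v_1,v_2,v_3)&=\sum_{\mathrm{cyclic}}\big(\nabla_{v_1}r(v_2,v_3)+r(v_1,[v_2,v_3])\big).
\end{align*}

\begin{definition}
A \emph{deformation} $\xi=(X_A,F_A)$ of $(X,\F)$ consists of a deformation $X_A$ of $X$ and a coherent involutive subsheaf $F_A\subseteq T_A$ with image $F$ in $T$, such that $N_A=T_A/F_A$ is flat over $A$ and torsionless. We write $\Def(A)$ for the set of their isomorphism classes; this is the functor $Def^{ls}_{(X,\F)}$ of \cite{CPV}.

A \emph{lifting} of $\xi$ to $A'$ is a deformation over $A'$ with an identification of its restriction to $A$ with $\xi$. We write $\Lift(\xi,A')$ for the set of liftings modulo isomorphisms inducing the identity on $\xi$.
\end{definition}

The next lemma lets us ignore the torsionless condition.

\begin{lemma}\label{lem:tl}
A coherent sheaf $N_A$ on $X_A$ that is flat over $A$ and restricts to $N$ is torsionless.
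\end{lemma}

\begin{proof}
Work in a stalk. By flatness, $N_A$ has a finite filtration with quotients $N$, and $N$ embeds in a free $\OO_X$-module. So every associated prime of $N_A$ is an associated prime of $\OO_X$. At such a prime $N$ is free, hence so is $N_A$, by flatness. The kernel of $N_A\to N_A^{\vee\vee}$ therefore has no associated primes, and is zero.
\end{proof}

\section{Log foliations and abelian extensions}

Fix a small extension $A'\to A$, a deformation $\xi=(X_A,F_A)$, and a lifting $X'$ of $X_A$ over an open set. Let $\widetilde F\subseteq T'$ be the preimage of $F_A$ under $T'\to T_A$, and put
$$E=E(X')=\widetilde F/\m\widetilde F.$$
This is a coherent $\OO_X$-module. Since $F_A$ is involutive, $\widetilde F$ is closed under the bracket. Since the bracket is $A'$-bilinear, $\m\widetilde F$ is an ideal of $\widetilde F$. Thus $E$ inherits a bracket, which satisfies the Leibniz rule with respect to the projection $E\to F$.

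\begin{lemma}\label{lem:ext}
There is an exact sequence
\begin{equation}\label{eq:ext}
0\to N\otimes J\to E\to F\to0,
\end{equation}
in which $N\otimes J$ is an abelian ideal and $F$ acts on it by $\nabla$.
\end{lemma}

\begin{proof}
The kernel of $\widetilde F\to F_A$ is $JT'=T\otimes J$, and $J\widetilde F=F\otimes J$. We obtain an exact sequence of $A$-modules
$$0\to N\otimes J\to\widetilde F/J\widetilde F\to F_A\to0.$$
As $T_A$ and $N_A$ are flat, $F_A$ is flat and $F_A\otimes_A\C=F$. Applying $\otimes_A\C$ gives \eqref{eq:ext}. Finally, the bracket of a section of $\widetilde F$ lying over $v\in F$ with $t\otimes j\in JT'$ is $[v,t]\otimes j$.
\end{proof}

A \emph{splitting} will mean an $\OO_X$-linear section $s:F\to E$ of \eqref{eq:ext}. Its \emph{curvature} is
$$R(s)(v,w)=[sv,sw]-s[v,w].$$
By the Leibniz rule, $R(s)$ is a section of $\LL^2\otimes J$. If splittings exist, they form a torsor under the sections of $\LL^1\otimes J$.

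\begin{lemma}\label{lem:split}
Let $F_s\subseteq\widetilde F$ be the preimage of $s(F)$. Then $s\mapsto F_s$ is a bijection from splittings to coherent subsheaves $F'\subseteq T'$ with image $F_A$ in $T_A$ and with $T'/F'$ flat over $A'$. The subsheaf $F_s$ is involutive if and only if $R(s)=0$.
\end{lemma}

\begin{proof}
If $F'$ has image $F_A$, then $\widetilde F=F'+JT'$, so $\m\widetilde F=\m F'\subseteq F'$. By Nakayama's lemma, a submodule of $\widetilde F$ surjects onto $F_A$ as soon as it surjects onto $F$. Hence $F'\mapsto S=F'/\m\widetilde F$ identifies the subsheaves with image $F_A$ with the submodules $S\subseteq E$ that surject onto $F$.

The sheaf $N'=T'/F'$ reduces modulo $J$ to the flat $A$-module $N_A$. By the local criterion \cite[Theorem 22.3]{Mat}, it is flat over $A'$ exactly when $N'\otimes_{A'}J\to N'$ is injective. This map is the composite
$$N\otimes J\to E/S=\widetilde F/F'\subseteq N'.$$
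So flatness means $S\cap(N\otimes J)=0$, that is, $S=s(F)$ for a unique splitting $s$.

Since $F_s$ contains the ideal $\m\widetilde F$, it is a subalgebra if and only if $s(F)$ is. This is the condition $R(s)=0$.
\end{proof}

An isomorphism $\varphi$ of liftings of $X_A$ induces a bracket-preserving isomorphism of the extensions \eqref{eq:ext}, which is the identity on $N\otimes J$ and on $F$. It carries $F_s$ to $F_{\varphi s}$, and $R(\varphi s)=R(s)$.

\begin{lemma}\label{lem:curv}
For sections $\theta$ of $\LL^0\otimes J$ and $g$ of $\LL^1\otimes J$,
$$(\varphi+\theta)(s+g)=\varphi s+g+d\theta,\qquad R(s+g)=R(s)+dg,\qquad dR(s)=0.$$
\end{lemma}

\begin{proof}
The first identity follows from \eqref{eq:conj}. For the second, expand the bracket and use that $N\otimes J$ is abelian with action $\nabla$. For the third, write $R=R(s)$ and observe that
$$[sv_1,[sv_2,sv_3]]=s[v_1,[v_2,v_3]]+R(v_1,[v_2,v_3])+\nabla_{v_1}R(v_2,v_3).$$
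Sum cyclically and apply the Jacobi identity in $E$ and in $F$.
\end{proof}

\section{Log deformations}

We keep $A'\to A$ and $\xi$ as above. Let $\U=\{U_i\}$ be the cover of $X$ by all its Stein open subsets. Let $K^\bullet$ be the total complex of the \v Cech complex $C^a(\U,\LL^b\otimes J)$, taken over all ordered tuples of indices. Its differential is $D=\partial+(-1)^ad$, where $\partial$ is the \v Cech differential. In low degrees,
$$D(w_i)=(w_j-w_i,\ dw_i),\qquad D(\theta_{ij},g_i)=(\partial\theta,\ \partial g-d\theta,\ dg).$$
The sheaves $\LL^b$ are coherent, so Theorem B and Leray's theorem give
$$H^n(K^\bullet)=\HH^n(X,\LL^\bullet)\otimes J.$$

Choose a lifting $X_i$ of $X_A$ over each $U_i$. A \emph{gluing datum} is a family $p=(\varphi_{ij},s_i)$, where $\varphi_{ij}$ is an isomorphism from $X_i$ to $X_j$ over $U_i\cap U_j$ and $s_i$ is a splitting of $E(X_i)$. No compatibility is required. By Proposition \ref{prop:kato}, the set $P$ of gluing data is nonempty exactly when every $E(X_i)$ splits, and it is then an affine space over $K^1$. Define
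$$\kappa:P\to K^2,\qquad\kappa(p)=\big(\varphi_{jk}\varphi_{ij}-\varphi_{ik},\ \ s_j-\varphi_{ij}s_i,\ \ R(s_i)\big).$$

\begin{proposition}\label{prop:key}
The following hold for $p\in P$ and $c\in K^1$.
\begin{enumerate}
\item $\kappa(p+c)=\kappa(p)+Dc$.
\item $D\kappa(p)=0$.
\item Each zero $p$ of $\kappa$ defines a lifting $\xi_p$ of $\xi$, and every lifting is isomorphic to one of these. The isomorphisms $\xi_p\to\xi_{p'}$ correspond to the $w\in K^0$ with $p'=p+Dw$, and composition corresponds to addition.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $c=(\theta,g)$. By \eqref{eq:comp} and Lemma \ref{lem:curv}, the three components of $\kappa$ change by $\partial\theta$, $\partial g-d\theta$ and $dg$.

(2) It suffices to check this after restricting to each member $U_0$ of $\U$, with the induced cover $\{U_0\cap U_i\}$. By (1), applied to that cover, $D\kappa(p)$ does not depend on the gluing datum. So we may replace $p$ by $(\varphi_{0j}\varphi_{0i}^{-1},\,\varphi_{0i}s_0)$. For this datum $\kappa=(0,0,R(s_0))$, which is a cocycle because $R(s_0)$ does not depend on $i$ and $dR(s_0)=0$.

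(3) The three components of $\kappa(p)=0$ say that the $X_i$ glue, that the $F_{s_i}$ glue, and that the resulting subsheaf is involutive. By Lemmas \ref{lem:split} and \ref{lem:tl} we obtain a lifting of $\xi$. Conversely, given a lifting, identify its restriction to each $U_i$ with $X_i$ by Proposition \ref{prop:kato}. Lemma \ref{lem:split} then produces a zero of $\kappa$.

An isomorphism $\xi_p\to\xi_{p'}$ is a family of automorphisms $e^{w_i}$ of the $X_i$ with $\varphi'_{ij}e^{w_i}=e^{w_j}\varphi_{ij}$ and $s'_i=e^{w_i}s_i$. These equations read $\varphi'_{ij}=\varphi_{ij}+w_j-w_i$ and $s'_i=s_i+dw_i$, that is, $p'=p+Dw$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.12]{CPV}}]\label{thm:obs}
Let $\F$ be a log foliation on the log smooth space $X\to(\ast,Q)$, let $\xi$ be a deformation of $(X,\F)$ over $A$, and let $A'\to A$ be a small extension with kernel $J$.
\begin{enumerate}
\item If $T_\F$ is locally free, there is a canonical class $\eta\in\HH^2(X,\LL^\bullet)\otimes J$ that vanishes if and only if $\xi$ lifts to $A'$.
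\item If $\Lift(\xi,A')$ is nonempty, then $\HH^1(X,\LL^\bullet)\otimes J$ acts freely and transitively on it.
\item The automorphism group of any lifting of $\xi$ is $\HH^0(X,\LL^\bullet)\otimes J$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $F$ is locally free, then \eqref{eq:ext} splits over Stein open sets, so $P\neq\emptyset$. By parts (1) and (2) of Proposition \ref{prop:key}, the image $\kappa(P)$ is a coset of $DK^1$ consisting of cocycles. In other words, it is a class $\eta\in H^2(K^\bullet)$. This class is zero exactly when $\kappa$ has a zero, that is, when $\xi$ lifts.

Now let $F$ be arbitrary and suppose that $\xi$ lifts. Then $\kappa^{-1}(0)$ is a torsor under the cocycles in $K^1$. By Proposition \ref{prop:key}(3), the set $\Lift(\xi,A')=\kappa^{-1}(0)/DK^0$ is a torsor under $H^1(K^\bullet)$, and the automorphism group of $\xi_p$ is $\{w\in K^0:Dw=0\}=H^0(K^\bullet)$.

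The only choice made was that of the $X_i$. Any other choice is isomorphic to this one, and such isomorphisms identify the affine spaces $P$ and the maps $\kappa$. So the class $\eta$ and the action are canonical.
\end{proof}

\begin{remark}
For arbitrary $F$, the extensions $E(X_i)$ are isomorphic on overlaps, so their classes glue to an element of $H^0(X,\sExt^1(F,N))\otimes J$. On a Stein open set $U$ we have $\Ext^1_U(F,N)=H^0(U,\sExt^1(F,N))$, so this element vanishes exactly when $P\neq\emptyset$. In that case $\eta$ is defined as above and is the only remaining obstruction. This is the additional obstruction anticipated in \cite[Remark 4.14]{CPV}.
\end{remark}

To obtain the hull, we compare $\kappa$ for two small extensions. Let $B'\to B$ be a second one, with kernel $I$. Let $B'\to A'$ be a morphism in $\mathcal A_Q$ inducing maps $u:I\to J$ and $B\to A$.

\begin{lemma}\label{lem:bc}
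Let $\zeta$ be a deformation over $B$ and $\xi$ its base change to $A$. The base change map
$$\Lift(\zeta,B')\to\Lift(\xi,A')$$
is equivariant along $1\otimes u:\HH^1(X,\LL^\bullet)\otimes I\to\HH^1(X,\LL^\bullet)\otimes J$. If $u$ is bijective, so is this map.
\end{lemma}

\begin{proof}
Choose local liftings $Y_i$ of the space underlying $\zeta$, and let $X_i$ be their base changes to $A'$. Base change of log derivations induces bracket-preserving maps of extensions $E(Y_i)\to E(X_i)$, equal to the identity on $F$ and to $1\otimes u$ on $N\otimes I$. Composing a splitting with this map corresponds, under Lemma \ref{lem:split}, to base change of subsheaves. Base change also sends $e^\theta$ to $e^{(1\otimes u)\theta}$. We obtain a map of gluing data $P_\zeta\to P_\xi$ that is compatible with translations and with $\kappa$, along $1\otimes u:K^\bullet_\zeta\to K^\bullet_\xi$. This gives the equivariance.

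If $u$ is bijective, then so are $K^\bullet_\zeta\to K^\bullet_\xi$ and, by the five lemma, $E(Y_i)\to E(X_i)$. Hence $P_\zeta$ and $P_\xi$ are both empty or are isomorphic affine spaces, with the same map $\kappa$. Proposition \ref{prop:key}(3) concludes the proof.
\end{proof}

Recall that a \emph{versal hull} of $\Def$ is a complete Noetherian local $\C[[Q]]$-algebra $S$ with residue field $\C$, together with a smooth morphism $h_S\to\Def$ that is bijective on tangent spaces. Since $\Def(\C)$ is a point, Schlessinger's criterion \cite[Theorem 2.11]{Sch} says that a hull exists provided the natural map
\begin{equation}\label{eq:schl}
\Def(B\times_AA')\to\Def(B)\times_{\Def(A)}\Def(A')
\end{equation}
satisfies the first two of the following conditions, and the third holds as well.
\begin{itemize}
\item[$(H_1)$] It is surjective for every $B\to A$ and every small extension $A'\to A$.
\item[$(H_2)$] It is bijective when $A=\C$ and $A'=\C[\varepsilon]$.
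\item[$(H_3)$] The tangent space $\Def(\C[\varepsilon])$ is finite-dimensional.
\end{itemize}

\begin{theorem}[{\cite[Theorem 4.15]{CPV}}]\label{thm:hull}
If $X$ is proper, then $\Def$ admits a versal hull. The sheaf $T_\F$ need not be locally free.
\end{theorem}

\begin{proof}
Put $B'=B\times_AA'$. Then $B'\to B$ is a small extension, and $B'\to A'$ maps its kernel isomorphically onto $J$. So for every $\zeta$ over $B$, with base change $\xi$ over $A$, Lemma \ref{lem:bc} gives a bijection
$$\Lift(\zeta,B')\xrightarrow{\ \sim\ }\Lift(\xi,A').$$
Its surjectivity is $(H_1)$.

If $A=\C$ and $A'=\C[\varepsilon]$, its target is $\Def(\C[\varepsilon])$. The bijection factors through the fiber of $\Def(B')\to\Def(B)$ over $\zeta$, and $\Lift(\zeta,B')$ surjects onto that fiber. Hence the fiber maps bijectively to $\Def(\C[\varepsilon])$, which is $(H_2)$.

For a finite-dimensional vector space $V$, let $\C\oplus V$ be the square-zero extension, with $\C[[Q]]$ acting through $\C$. Taking the trivial deformation as origin, Theorem \ref{thm:obs}(2) gives
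$$\Def(\C\oplus V)\simeq\HH^1(X,\LL^\bullet)\otimes V.$$
This is natural in $V$ by Lemma \ref{lem:bc}, so $\Def(\C[\varepsilon])\simeq\HH^1(X,\LL^\bullet)$ as vector spaces. The dimension of the latter is at most $\dim H^1(X,T)+\dim H^0(X,\LL^1)$, which is finite by the Cartan--Serre theorem. This is $(H_3)$.
\end{proof}

We end by explaining the flatness convention of Section 2.

\begin{example}\label{ex:flat}
Let $Q=\N^2$, so that $\C[[Q]]=\C[[x,y]]$. The blow-up of $\C^2$ at the origin is log \'etale over $\C^2$ for the toric log structures. Let $Z_A$ be its base change to $A$, and put $X_A=Z_A\times\PP^1$ and $F_A=T_A$. Then $N=0$, and $\HH^0(X,\LL^\bullet)=H^0(\PP^1,T_{\PP^1})\neq0$.

Take $A'=\C[x,y]/(x^2,y^2)$ and $J=(xy)$. In the chart $y=xt$ we have $xy=x^2t=0$, and likewise in the other chart. So $X_{A'}=X_A$, and the identity is the only automorphism of this lifting. Thus Theorem \ref{thm:obs}(3) would fail if deformations that are not flat were allowed. This cannot happen over the standard log point $(\ast,\N)$, which is the case relevant to smoothings.
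\end{example}

\end{document}
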